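\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Peripheral mixing of passive scalar in the presence of mean shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of a passive scalar near a no-slip wall is studied analytically in two- and three-dimensional random flows with finite correlation time and nonzero mean wall shear. The limiting one-point distribution in the scalar layer is derived for all large times, up to and including the diffusive stage $t\sim\Pe^{1/2}$. The mean profile of Lebedev and Turitsyn holds throughout the advective stage. Their two-valued distribution, with moments independent of the order, holds only for $t\ll t_*$, where $t_*\propto(\ln\Pe)^3$ is obtained in closed form. At $t\sim t_*$ the concentration follows a universal one-parameter law. For $t\gg t_*$ it becomes deterministic, so that the eddy-diffusivity equation describes a single realization of the field.
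\end{abstract}

\maketitle

A smooth random flow draws a tracer into filaments whose thickness decreases exponentially in time. Molecular diffusion therefore becomes effective after a time which is only logarithmic in the P\'eclet number $\Pe$ \cite{batchelor,fgv}.

Solid walls slow this process down, because they retain a layer of unmixed fluid \cite{cl03,gouillart,sh}. Lebedev and Turitsyn \cite{lt} found that the mean concentration in this layer has a universal profile of thickness $\delta\propto t^{-1/2}$. They argued that diffusion is negligible until $\delta$ reaches the diffusive scale, at $t\sim\Pe^{1/2}$, so that all the moments share the same profile. The extension to a nonzero mean velocity was regarded as immediate. Boffetta, De Lillo and Mazzino \cite{bdm} confirmed the mean profile with non-diffusing particles in a Couette flow, and the moments and the probability density in a synthetic flow without mean shear. The scaling laws were later extended to a wall-shear layer \cite{sy}. Chernykh and Lebedev \cite{cl11} observed, in stationary simulations without mean shear, that diffusion does modify the higher moments outside the diffusive layer, and proposed an approximate scheme for their exponents. To our knowledge, the distribution of a diffusing scalar in the layer has not been determined.

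In this letter we determine it for flows with a mean wall shear $s$, such as those in channels. The mechanism can be anticipated as follows. At a distance $y$ from the wall, a streamwise separation $\xi$ between two particles generates a normal separation with a diffusivity proportional to $y^4\xi^2$. The shear converts it back into streamwise separation. This loop stretches at a rate $\lambda\propto s^{2/3}y^{4/3}$, much larger than the rate $y^2$ at which particles leave the layer. At $y\sim\delta$ one has $\lambda t\sim t^{1/3}$, while only $\frac12\ln\Pe$ $e$-foldings are needed to amplify a molecular displacement. Diffusion should thus matter already at $t\sim(\ln\Pe)^3$.

Two ingredients of this picture are known. One is the Lyapunov exponent of a randomly perturbed homogeneous shear \cite{pw,turitsyn}, which has been applied to scalar mixing in Ref.~\cite{ilv}. The other is the asymptotic independence of well separated particles in a common random force field \cite{ep}. Here we follow a pair near the wall all the way from molecular separation to independence, and deduce the law of the scalar.

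The concentration obeys
\begin{equation}
\partial_t\theta+{\bf u}\cdot\nabla\theta=\kappa\nabla^2\theta
\label{eq:ad}
\end{equation}
in the region $0<y<h$. The streamwise and spanwise coordinates $x$ and $z$ are periodic or unbounded, and $z$ is absent in two dimensions. There is no scalar flux through the wall $y=0$. As in Refs.~\cite{lt,cl11}, the bulk is a reservoir of clean fluid, which we represent by $\theta=0$ at $y=h$. The initial condition is deterministic, with $0\le\theta_0\le1$ and $\theta_0\to1$ uniformly as $y\to0$.

The velocity is ${\bf u}=U(y){\bf e}_x+{\bf u}'$, with a smooth mean profile $U=sy+O(y^2)$ and $s\ne0$. The fluctuation ${\bf u}'$ is incompressible, has zero mean, vanishes at the wall, and is stationary and homogeneous in $x,z$. It is bounded by deterministic constants, together with its spatial derivatives. The correlation time $t_c$ is finite in the following sense: $|P(E|E')-P(E)|\le{\rm const}\,e^{-a/t_c}$ whenever the events $E,E'$ depend on the velocity in two half-lines of time separated by a gap $a$.

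No slip and incompressibility give a normal velocity $v=y^2b(x,z,t)+O(y^3)$. We define
\begin{equation}
C(\xi,\zeta)=\frac12\int_{-\infty}^{\infty}\langle b(x+\xi,z+\zeta,t)\,b(x,z,0)\rangle\,dt,\qquad
\mu=C(0,0),\qquad \mu_1=-\partial_\xi^2C(0,0),
\end{equation}
and $g=\mu-C$. We assume that, for some $c>0$,
\begin{equation}
g\ge c\min(\xi^2+\zeta^2,1),\qquad
C_l\equiv\frac1l\int_0^lC(\xi+a,\zeta)\,da\to0\quad\text{uniformly as }l\to\infty,
\label{eq:hyp}
\end{equation}
with separations taken modulo the periods. The first condition says that distinct points of the wall feel distinct fluctuations. The second is automatic in two dimensions, where $b$ is an $x$ derivative. In three dimensions it holds if correlations decay along the stream. A simple example is a linear shear plus the stream function $y^2\cos(x+\varphi(t))$, with a Brownian phase $\varphi$.

The relevant scales are
\begin{equation}
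\delta=(\mu t)^{-1/2},\qquad
\lambda(y)=\lambda_1y^{4/3},\qquad
\lambda_1=\frac{\sqrt\pi}{\Gamma(1/6)}\Big(\frac{3s^2\mu_1}{2}\Big)^{1/3},
\label{eq:lambda}
\end{equation}
and, with $\Pe=\mu h^4/\kappa$,
\begin{equation}
t_*=\mu^2\Big(\frac{\ln\Pe}{2\lambda_1}\Big)^3
=\frac{\Gamma(1/6)^3}{12\pi^{3/2}}\,\frac{\mu^2}{s^2\mu_1}\,(\ln\Pe)^3 .
\label{eq:tstar}
\end{equation}
Let $Y_\tau$ be the diffusion process with generator $L=\partial_YY^4\partial_Y$, started at $Y_0$. Its inverse $R=1/Y$ has generator $\partial_R^2-(2/R)\partial_R$ and is a Bessel process of dimension $-1$. Hence $Y$ never reaches zero, and escapes to infinity at a finite time $T$ \cite{ry}. The probability that $T>\tau$ is the profile of Ref.~\cite{lt},
\begin{equation}
F(Y_0,\tau)={\rm erf}(w)-\frac{2w}{\sqrt\pi}e^{-w^2},\qquad w=\frac{1}{2Y_0\sqrt\tau}.
\end{equation}
Let $\tau_\Lambda$ be the time at which the accumulated stretching $A(\tau)=\int_0^\tau Y^{4/3}d\tau'$ reaches $\Lambda$, with $\tau_\Lambda=\infty$ if this does not happen before $T$. We define the random variable
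\begin{equation}
\Theta=P\big(T>1\,\big|\,\text{history up to }\tau_\Lambda\big)=
\begin{cases}
F(Y_{\tau_\Lambda},1-\tau_\Lambda)&\text{if }\tau_\Lambda<\min(T,1),\\
0&\text{if }T<\min(\tau_\Lambda,1),\\
1&\text{if }1<\min(\tau_\Lambda,T).
\end{cases}
\label{eq:Theta}
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Let $h$ be fixed and smaller than a constant depending on the flow. Observe $\theta$ at time $t$ and distance $y=Y_0\delta$, with $Y_0>0$ fixed, $t\to\infty$ and $\kappa=\kappa(t)\ge0$.

(i) If $\kappa t^2\to0$ and $(t_*/t)^{1/3}\to\Lambda\in[0,\infty]$, then $\theta$ converges in distribution to $\Theta$, and $\langle\theta^n\rangle\to\langle\Theta^n\rangle$ for every $n>0$.

(ii) If $\kappa\mu t^2\to k\in(0,\infty)$, then $\theta$ converges in mean square to the number $F_k(Y_0,1)$. Here $F_k$ is the bounded solution of $\partial_\tau F_k=\partial_Y[(Y^4+k)\partial_YF_k]$ with $F_k(Y,0)=1$, $\partial_YF_k(0,\tau)=0$ and $F_k(\infty,\tau)=0$.}
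\medskip

Since $\Theta$ is a conditional probability, $\langle\Theta\rangle=F\equiv F(Y_0,1)$ for every $\Lambda$. The mean profile is thus blind to the transition. For $n>1$, Jensen's inequality shows that $\langle\Theta^n\rangle$ increases with $\Lambda$, and
\begin{equation}
\langle\Theta^n\rangle=F\quad(\Lambda=\infty),\qquad
F^n<\langle\Theta^n\rangle<F\quad(0<\Lambda<\infty),\qquad
\langle\Theta^n\rangle=F^n\quad(\Lambda=0).
\end{equation}
The first case is the prediction of Ref.~\cite{lt}. It includes $\kappa=0$, and it fails as soon as $t$ is comparable with $t_*$. In physical variables, the Kolmogorov equation for the moments of (\ref{eq:Theta}) is
\begin{equation}
\partial_tM_n+\lambda(y)\,\partial_\ell M_n=\mu\,\partial_y\big(y^4\partial_yM_n\big).
\end{equation}
The conditions are $M_n=F(y/\delta,1)^n$ at $\ell=0$, $M_n=1$ at $t=0$ and $M_n=0$ at $y=\infty$, and the solution is read at $\ell=\frac12\ln\Pe$. Without the term in $\lambda$ this is the moment equation of Refs.~\cite{lt,bdm}.

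The law (\ref{eq:Theta}) also shows where intermittency survives when $\Lambda$ is small. Let $\Lambda\to0$ with
\[
\beta=\frac{9}{4\Lambda Y_0^{2/3}}=\frac94\Big(\frac{\delta(t_*)}{y}\Big)^{2/3}
\]
fixed. Since $F(Y,\tau)\le(6\sqrt\pi\,Y^3\tau^{3/2})^{-1}$, with asymptotic equality at large $Y$, the ratio $\Theta/F$ behaves as $(X_\Lambda/X_0)^9$. Here $X=R^{1/3}$ is parametrized by $A$ and set to zero after escape. The moments converge as well, because $\min(\tau_\Lambda,T)>1/2$ requires $R$ to reach $(2\Lambda)^{-3/4}$, which has a probability exponentially small in $\Lambda^{-3/2}$.

The generator of $X$ is $\frac19[\partial_X^2-(8/X)\partial_X]$, and the weight $(X/X_0)^9$ turns it into a Bessel process of dimension $11$ \cite{ry}. Under this weight $\beta X_\Lambda^2/X_0^2$ is a gamma variable of shape $11/2+i$, where $i$ is Poissonian with mean $\beta$. Summing over $i$ gives, for $n\ge1$,
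\begin{equation}
\frac{\langle\Theta^n\rangle}{\langle\Theta\rangle^n}\to
\frac{\Gamma(11/2+j)}{\Gamma(11/2)}\,\beta^{-j}\,{}_1F_1\Big(-j;\frac{11}2;-\beta\Big),\qquad j=\frac92(n-1).
\label{eq:kummer}
\end{equation}
This ratio tends to one for $y\ll\delta(t_*)$ and grows as $[y/\delta(t_*)]^{3(n-1)}$ for $y\gg\delta(t_*)$. The corresponding estimate in Ref.~\cite{lt} is $[y/\delta(t)]^{3(n-1)}$. The layer keeps contracting, but the distance at which intermittency sets in stops at its value at $t_*$.

We now prove the theorem, starting from part (i). We choose the time unit so that $\mu=1$. Then
\begin{equation}
t=\delta^{-2},\qquad\kappa=o(\delta^4),\qquad\delta^{2/3}\ln\kappa^{1/2}\to-\lambda_1\Lambda .
\label{eq:scales}
\end{equation}
The length unit is smaller than the half-periods, if any. The symbol $o(1)$ refers to $\delta\to0$ with all auxiliary parameters fixed, and $\lesssim$ hides constants independent of $\delta$. We denote by $\chi$ a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

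Consider the backward trajectory
\[
d{\bf Z}=-{\bf u}({\bf Z},t-\sigma)\,d\sigma+\sqrt{2\kappa}\,d{\bf B},
\]
released at the observation point and reflected at the wall. Put $\Pi=\theta_0({\bf Z}_t)$ if it has not reached $y=h$, and $\Pi=0$ otherwise. Then $\theta$ is the average of $\Pi$ over ${\bf B}$. We write $\E$ for the average over both flow and noise, and use the variables $Y=y/\delta$ and $\tau=\sigma/t$ along the trajectory. The reversal leaves $C$ unchanged and flips the signs of $s$ and $b$, which we absorb in the notation.

The finite correlation time is handled by the method of perturbed test functions \cite{kushner}. For one or two particles, let $\cV_\sigma=\cU+\cV'_\sigma$ be the derivative along the reversed flow, split into mean and fluctuation. Let $\cK$ be the rest of the generator, namely molecular diffusion and the drift of auxiliary coordinates such as $\tau$. Let $\E_\sigma$ denote conditioning on the history up to $\sigma$. For a smooth function $f$ define, at frozen coordinates,
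\begin{gather*}
f_1=\int_0^\infty\E_\sigma[\cV'_{\sigma+a}f]\,da,\qquad
\cD f=\int_0^\infty\E[\cV'_0\cV'_af]\,da,\\
f_2=\int_0^\infty\!\!\int_0^\infty(\E_\sigma-\E)[\cV_{\sigma+a}\cV'_{\sigma+a+a'}f]\,da\,da'.
\end{gather*}
At frozen coordinates the drift of $f_1$ is $-\cV'f$, and that of $f_2$ is $\cD f-\cV f_1$. Therefore, along the trajectories,
\begin{equation}
f+f_1+f_2-\int^\sigma\big[(\cU+\cD+\cK)f+\cV f_2+\cK(f_1+f_2)\big]\,d\sigma'
\quad\text{is a martingale.}
\label{eq:mart}
\end{equation}
By the mixing assumption, the integrand of $f_1$ decays as $e^{-a/t_c}$ and that of $f_2$ as $e^{-\max(a,a')/t_c}$. Hence $f_1$, $f_2$ and $\cV f_2$ are bounded by constants times the largest possible values of $|\cV'f|$, $|\cV\cV'f|$ and $|\cV\cV\cV'f|$ at the same point. The same holds with $\cK$ applied.

We first apply (\ref{eq:mart}) to functions of $Y_1,Y_2,\tau$, while both $Y_i$ stay in an interval $K=[m,M]$ around $Y_0$. Let $(\xi,\eta,\zeta)={\bf Z}_2-{\bf Z}_1$. Each $\cV$ produces a factor $\delta$, so the correctors and the integrated remainders are $O(\delta)$. The molecular term contributes $O(\kappa\delta^{-4})=o(1)$, however the two noises are correlated. Incompressibility and homogeneity put the one-particle part of $\cD$ in the form $\partial_yD(y)\partial_y$, with $D=y^4[1+O(y)]$. Between any two stopping times preceding the exit from $K$ we thus have
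\begin{equation}
\E[\Delta f]=\E\int\big(\partial_\tau+L_1+L_2+2C(\xi,\zeta)Y_1^2Y_2^2\,\partial_{Y_1}\partial_{Y_2}\big)f\,d\tau+o(1),
\label{eq:slow}
\end{equation}
where $\Delta f$ is the increment of $f$. A bounded weight known at the first stopping time can be inserted on both sides. The correctors vanish uniformly and the drifts are bounded, so the standard tightness and martingale-problem argument \cite{kushner} applies: each $Y_i$, stopped on leaving $K$, converges in law to the stopped diffusion with generator $L$.

To control a particle after it leaves $K$, take $f=y^{-2}$ on $m\delta\le y\le h$. Now each $\cV$ produces a factor $y$. Thus $f+f_1+f_2=y^{-2}[1+O(y)]$, and its drift is $-2+O(y)+O(\kappa y^{-4})$. For small $h$ this function is positive and its drift is below $-1$. By optional stopping, a particle starting at $Y=M$ reaches $y=h$ within a time $\gamma t$, except with probability at most ${\rm const}\,(\gamma^{-1}+m^2)/M^2$.

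Set $G(Y,\tau)=F(Y,1-\tau)$. This function is smooth on $K\times[0,1]$ and satisfies $(\partial_\tau+L)G=0$. Let $\tau^K$ be the smaller of $1$ and the exit time from $K$. If the particle stays in $K$, both $\Pi$ and $G(Y_{\tau^K},\tau^K)$ tend to $1$. If it exits through $M$ before $1-\gamma$, then $G\le F(M,\gamma)$ is small, and $\Pi=0$ with high probability. The remaining cases have small limiting probability, because $Y$ does not reach zero and $T$ has a continuous distribution. For a pair, the same alternative applies to the particle that exits first, at $\tau^*=\min(\tau_1^K,\tau_2^K)$. With $G_i=G(Y_i,\tau)$ we obtain
\begin{equation}
\E\big|\Pi-G(\tau^K)\big|\le e_K+o(1),\qquad
\E\big|\Pi_1\Pi_2-G_1G_2(\tau^*)\big|\le e_K+o(1).
\label{eq:exit}
\end{equation}
Here and below $e_K$ denotes a quantity that vanishes as $m\to0$ and $M\to\infty$. In particular $\langle\theta\rangle\to F$.

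For the second moment we need the relative motion of two particles released at the observation point. We use two ways of assigning their molecular noise. In the {\it common-noise pair}, the noises are independent up to $\sigma_0=\delta$ and have identical increments afterwards. In the {\it reference pair}, particle 1 does not diffuse and particle 2 does. Define
\[
H=Y_2-Y_1,\qquad p=\eta/y_1^{4/3},\qquad {\bf q}=(\xi,p,\zeta),\qquad r=|{\bf q}|,\qquad \bar r=r/\sqrt{1+r^2}.
\]
In $K$ one has $|H|\lesssim\min(\delta^{1/3}r,1)$. For $|\xi|,|\zeta|\le1$, Taylor's formula shows that the tangential velocities of the two particles differ by $O(\delta\bar r)$. The normal ones differ by $y_1^2(b_2-b_1)+O(\delta^{7/3}r)$, where $b_i=b(x_i,z_i,\cdot)$. In the coordinates $({\bf Z}_1,{\bf q})$ this gives
\begin{equation}
\cU=U(y_1)\partial_{x_1}+[s+O(\delta)]\,y_1^{4/3}p\,\partial_\xi,\qquad
\cV'=y_1^{2/3}(b_2-b_1)\partial_p+\delta\,\cV''.
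\label{eq:fields}
\end{equation}
The operators $\cU/\delta$, $(b_2-b_1)\partial_p$ and $\cV''$ are combinations of the vector fields
\begin{equation}
\partial_{x_1},\quad\partial_{z_1},\quad y_1\partial_{y_1},\quad r\partial_p,\quad\bar r\partial_\xi,\quad\bar r\partial_\zeta,
\label{eq:basis}
\end{equation}
with coefficients that are bounded together with their derivatives along these fields.

We call $f(y_1,{\bf q})$ {\it admissible} if it is supported in $|\xi|,|\zeta|\le1$ and if its derivatives of orders one to four along (\ref{eq:basis}) are bounded uniformly in $\delta$, as is $\cL f$ below. On such a function each $\cV$ produces a factor $\delta^{2/3}$. Since $b_2-b_1$ does not depend on $p$, (\ref{eq:fields}) yields
\begin{equation}
(\cU+\cD)f=y_1^{4/3}\cL f+O(\delta^{5/3}),\qquad\cL=sp\,\partial_\xi+2g(\xi,\zeta)\,\partial_p^2 .
\label{eq:L}
\end{equation}
For the common-noise pair after $\sigma_0$, the noise leaves $(\xi,\eta,\zeta)$ unchanged, and the molecular generator produces a factor $\kappa\delta^{-2}=o(\delta^2)$. For the reference pair it produces a factor $\kappa\delta^{-8/3}r_-^{-2}$, provided that $f$ is constant for $r\le r_-$. We will choose $r_-$ so that this is $o(\delta^2)$ too.

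We claim that, in both cases and uniformly up to $\tau^*$,
\begin{equation}
N\equiv\delta^{2/3}\Delta f-\int Y_1^{4/3}\cL f\,d\tau\to0\quad\text{in probability,}
\label{eq:fast}
\end{equation}
where the increment and the integral start at $\sigma_0$ for the first pair and at $0$ for the second. To see this, append the integral to the coordinates and apply (\ref{eq:mart}) to $N^2$, stopping when $|N|$ reaches a fixed small level. The correctors are $O(\delta^{4/3})$. By (\ref{eq:L}), the part of the drift proportional to $N$ is $O(\delta^{7/3})$, and all the other terms are $O(\delta^{8/3})$. Integration over a time $\delta^{-2}$ gives $\E N^2=O(\delta^{1/3})$ at the stopping time, which proves (\ref{eq:fast}).

The stretching is measured by a corrected logarithm of the separation, in the spirit of Ref.~\cite{bs}. We show that for every $\gamma>0$ there are a radius $\rho<1/2$ and a function $W$, with $W-\ln r$ smooth and homogeneous of degree zero, such that
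\begin{equation}
|\cL W-\lambda_1|\le\gamma\qquad\text{for }0<r\le\rho .
\label{eq:W}
\end{equation}
By (\ref{eq:hyp}) and the evenness of $C$, we have $2g=\mu_1(\xi+c_1\zeta)^2+c_2\zeta^2+O(r^4)$ with $c_2>0$. Dropping the remainder turns $\cL$ into the generator $\cL_0$ of the linear system
\[
d\xi=sp\,dS,\qquad dp=\sqrt{2\mu_1}\,(\xi+c_1\zeta)\,dB'+\sqrt{2c_2}\,\zeta\,dB'',\qquad d\zeta=0,
\]
with independent Brownian motions $B',B''$.

For $\zeta=0$, the slope $w=sp/\xi$ obeys $dw=-w^2dS+\sqrt{2D_1}\,dB'$ with $D_1=s^2\mu_1$, up to the sign of $B'$. On the projective line it has a unique stationary density, proportional to
\[
\int_0^\infty\exp\Big[-\frac{a(w-a/2)^2}{D_1}-\frac{a^3}{12D_1}\Big]da .
\]
The Lyapunov exponent is the principal-value mean of $w$. This equals $\frac12(12D_1)^{1/3}\Gamma(1/2)/\Gamma(1/6)=\lambda_1$, the known value \cite{turitsyn}. Let $\Phi(S,a)$ be the $2\times2$ propagator of this case. Uniqueness of the stationary law on a compact space gives $\E\ln|\Phi(S,0){\bf e}|=\lambda_1S+o(S)$, uniformly over unit vectors ${\bf e}$.

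For general $\zeta$ the propagator is block triangular. The top exponent of a product of independent, identically distributed block triangular matrices is the largest of those of the diagonal blocks \cite{fk}, here $\lambda_1$ and $0$. Hence $\E\ln r(S)\le\lambda_1S+o(S)$, uniformly over $r(0)=1$. For the opposite bound, condition on $B'$. The vector ${\bf m}=(\xi+c_1\zeta,p)$ is then Gaussian, with second moment
\[
\Sigma=|\Phi(S,0){\bf m}(0)|^2+2c_2\zeta^2\int_0^S|\Phi(S,a){\bf e}_p|^2da .
\]
For any Gaussian vector in the plane, the mean of $\ln|{\bf m}|$ is at least $\frac12\ln\Sigma$ minus an absolute constant. Either $|{\bf m}(0)|$ or $|\zeta|$ is of order one. In the former case keep the first term of $\Sigma$. In the latter keep the part $a\le1$ of the integral and use the concavity of the logarithm. Both give $\E\ln r(S)\ge\lambda_1S-o(S)$.

Now take $W({\bf q})=S^{-1}\int_0^S\E_{\bf q}\ln r(a)\,da$, where $\E_{\bf q}$ refers to the linear system started at ${\bf q}$. Then $\cL_0W=S^{-1}[\E_{\bf q}\ln r(S)-\ln r]$ is within $\gamma/2$ of $\lambda_1$ for large $S$. Since $(\cL-\cL_0)W=O(r^2)$, (\ref{eq:W}) follows.

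We next bound the time that the common-noise pair spends at nearly equal heights without being close. For fixed $\omega>0$, use $f=\sqrt{H^2+\omega^2}$ in (\ref{eq:slow}). The integrand is
\[
\big[(Y_1^2-Y_2^2)^2+2gY_1^2Y_2^2\big]f''+4(Y_2^3-Y_1^3)f'.
\]
Here $|f'|\le1$, $f''\ge0$, and $f''\ge1/(12\omega)$ for $|H|\le2\omega$. Therefore
\begin{equation}
\E\int_0^{\tau^*}g\,{\bf 1}_{\{|H|\le2\omega\}}\,d\tau\le c_K\,\omega+o(1).
\label{eq:occ1}
\end{equation}
Then use in (\ref{eq:fast}) the bounded admissible function
\[
f=\xi\,\chi(2\xi)\chi(2\zeta)\,\frac{p}{1+p^2}\,\chi(H/\omega).
\]
Since $\partial_pH=O(\delta^{1/3})$, the first condition in (\ref{eq:hyp}) shows that $\cL f$ differs from $s\,p^2(1+p^2)^{-1}\chi(H/\omega)$ by at most ${\rm const}\times g\,{\bf 1}_{\{|H|\le2\omega\}}$. For small $\delta$ the constant does not depend on $\omega$. Moreover $\min(r^2,1)\lesssim g+p^2/(1+p^2)$. Together with (\ref{eq:occ1}), this gives
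\begin{equation}
\E\int_0^{\tau^*}\min(r^2,1)\,{\bf 1}_{\{|H|\le\omega\}}\,d\tau\le c'_K\,\omega+o(1).
\label{eq:occ2}
\end{equation}
In the shell $\rho\le r\le2\rho$ one has $H=O(\delta^{1/3})$. As $\omega$ is arbitrary, the mean time spent in the shell is $o(1)$.

We can now prove that
\begin{equation}
\limsup\,\langle\theta^2\rangle\le\langle\Theta^2\rangle .
\label{eq:upper}
\end{equation}
For $\Lambda=\infty$ this follows from $\theta^2\le\theta$, so let $\Lambda<\infty$. In the common-noise pair, $\Pi_1$ and $\Pi_2$ are independent and equally distributed once the flow and the noise after $\sigma_0$ are given. Jensen's inequality then gives $\langle\theta^2\rangle\le\E[\Pi_1\Pi_2]$.

By Gronwall's inequality, the separation at $\sigma_0$ is $\sqrt{2\kappa}({\bf B}_2-{\bf B}_1)$, up to an error $O(\delta\sqrt\kappa\max|{\bf B}_2-{\bf B}_1|)$. It is thus of order $(\kappa\delta)^{1/2}$ in probability. By (\ref{eq:scales}), $r(\sigma_0)\to0$ and $\delta^{2/3}\ln r(\sigma_0)\to-\lambda_1\Lambda$.

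Let $\tau_s$ be the first time after $\sigma_0$ at which $r\ge\rho$, or $\tau^*$ if that comes earlier. We apply (\ref{eq:fast}) to $f=W\chi(r/\rho)$, with $\gamma<\lambda_1/2$, and compute $A$ along particle 1. Before $\tau_s$, (\ref{eq:W}) gives
\[
\delta^{2/3}\ln r=\lambda_1(A-\Lambda)+O(\gamma)+o(1),
\]
with a constant in $O(\gamma)$ that depends only on $K$. The left side is negative and $dA/d\tau\ge m^{4/3}$. Hence, with probability tending to one,
\begin{equation}
\tau_s\le\tau_\Lambda+O(\gamma).
\label{eq:split}
\end{equation}

If $\tau_s<\tau^*$, then $f$ starts from a value of order one at $\tau_s$ and remains bounded above. We have $\cL f\ge\lambda_1/2$ for $r\le\rho$, while $\cL f$ is bounded in the shell and vanishes outside it. By (\ref{eq:fast}), the time spent in $r\le\rho$ after $\tau_s$ is at most a constant times that spent in the shell, plus $o(1)$. It is therefore negligible, and (\ref{eq:occ2}) yields
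\begin{equation}
\E\int_{\tau_s}^{\tau^*}{\bf 1}_{\{|H|\le2\omega\}}\,d\tau\le2c'_K\rho^{-2}\omega+o(1).
\label{eq:apart}
\end{equation}

Once the particles are at different heights, the shear decorrelates them. By (\ref{eq:slow}),
\begin{equation}
\E\big[G_1G_2(\tau^*)-G_1G_2(\tau_s)\big]=\E\int_{\tau_s}^{\tau^*}C\,J\,d\tau+o(1),\qquad
J=2Y_1^2Y_2^2\,\partial_{Y_1}G_1\,\partial_{Y_2}G_2 .
\label{eq:cross}
\end{equation}
The part $J\chi(H/\omega)$ of $J$ contributes $O(\omega)+o(1)$ by (\ref{eq:apart}). For the rest, define
\[
\tilde C=-\int_0^l(1-a/l)\,C(\xi+a,\zeta)\,da,\qquad\text{so that}\qquad\partial_\xi\tilde C=C-C_l,
\]
and apply (\ref{eq:mart}) to
\begin{equation}
f=\delta\,\tilde C\,J\,\frac{1-\chi(H/\omega)}{sH}.
\label{eq:rot}
\end{equation}
This function is $O(\delta)$ and each $\cV$ produces a further factor $\delta$. Since $U(y_2)-U(y_1)=[s+O(\delta)]\delta H$, we have $\cU f=\delta^2(C-C_l)J(1-\chi)+O(\delta^3)$, and all the other drift terms are $O(\delta^3)$. Thus $\E\int(C-C_l)J(1-\chi)\,d\tau=o(1)$. Letting $l\to\infty$ with the help of (\ref{eq:hyp}), and then $\omega\to0$, shows that (\ref{eq:cross}) tends to zero.

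At $\tau_s$ one has $H\to0$, so $G_1G_2=G_1^2+o(1)$. Also $(\partial_\tau+L)G^2=2Y^4(\partial_YG)^2$ is nonnegative and bounded on $K$. From (\ref{eq:exit}), (\ref{eq:slow}) and (\ref{eq:split}) we get
\[
\langle\theta^2\rangle\le F^2+\E\int_0^{\min(\tau_\Lambda,\tau_1^K)}2Y_1^4(\partial_{Y_1}G_1)^2d\tau+O(\gamma)+e_K+o(1).
\]
For the limiting diffusion, It\^o's formula shows that the first two terms add up to at most $\langle\Theta^2\rangle$. Letting $\gamma\to0$ and then enlarging $K$ proves (\ref{eq:upper}). When $\Lambda=0$ this completes part (i), because $\langle\theta\rangle\to F$ and $\langle\Theta^2\rangle=F^2$.

For $\Lambda>0$ we identify the limit by means of the reference pair. Fix $0<\Lambda'<\Lambda''<\Lambda$ and $r_-=\exp(-\lambda_1\Lambda''\delta^{-2/3})$. By (\ref{eq:scales}), $\kappa/r_-^2$ is smaller than any power of $\delta$. We may therefore apply (\ref{eq:fast}), on the larger interval $K'=[m/2,2M]$, to the admissible function
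\[
f=\big\{\chi(r/r_-)\ln r_-+[1-\chi(r/r_-)]\,W\big\}\chi(r/\rho).
\]
Suppose that $r$ reaches $\rho$, and consider its last passage from $2r_-$ to $\rho$. As (\ref{eq:fast}) is uniform in time, it holds on this passage, and (\ref{eq:W}) shows that $A$ increases there by at least $\Lambda''-O(\gamma)-o(1)$. For small $\gamma$ this exceeds $\Lambda'$. Hence, with probability tending to one, $r\le\rho$ and $H=O(\delta^{1/3})$ up to $\tau'=\min(\tau_{\Lambda'},\tau_1^K)$. In particular, particle 2 is still in $K'$ at that time.

The variable $\Theta'=G_1(\tau')$ depends on the flow only. Using (\ref{eq:exit}) for particle 2, and then (\ref{eq:slow}) from $\tau'$ onwards with the weight $\Theta'$, we find
\[
\langle\theta\,\Theta'\rangle=\E[\Pi_2\Theta']=\E[G_2(\tau')\Theta']+O(e_K)+o(1)=\langle\Theta'^2\rangle+O(e_K)+o(1).
\]
Together with (\ref{eq:upper}), this gives
\begin{equation}
\limsup\,\langle(\theta-\Theta')^2\rangle\le\langle\Theta^2\rangle-\lim\,\langle\Theta'^2\rangle+O(e_K).
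\label{eq:final}
\end{equation}
As $\delta\to0$, $\Theta'$ converges in law to the bounded continuous martingale $G(Y_\tau,\tau)$ stopped at $\min(\tau_{\Lambda'},\tau^K)$. This in turn converges to $\Theta$ as $\Lambda'\uparrow\Lambda$ and $K$ fills the half-line. The right side of (\ref{eq:final}) then vanishes, so $\theta$ converges in distribution to $\Theta$. The moments converge because $0\le\theta\le1$, and part (i) is proved.

Part (ii) is simpler, since diffusion now separates the particles directly. Take independent noises, so that $\langle\theta^2\rangle=\E[\Pi_1\Pi_2]$, and $K=[0,M]$. In (\ref{eq:slow}) each $L$ becomes $L+k\partial_Y^2$, and $G$ is built from $F_k$, the survival probability of this diffusion reflected at zero. Near $Y_i=0$, every test function that we use is a function of the other particle plus $O(Y_i^2)$. This form is preserved by $\cV$, so reflection adds no term to (\ref{eq:mart}). The estimate (\ref{eq:exit}) holds as before, if $y^{-2}$ is used on $y\ge m_0\delta$ with $m_0$ so large that $k/m_0^4$ is small.

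Now insert in (\ref{eq:slow}) the function $\sqrt{H^2+\omega^2}\,[1-\chi(Y_1/m)][1-\chi(Y_2/m)]$. The coefficient of the second derivative in $H$ is at least $2k$ where both $Y_i\ge2m$. It is nonnegative elsewhere, and the other terms are bounded uniformly in $\omega$. The mean time spent with $|H|\le2\omega$ and both $Y_i\ge2m$ is therefore $O(\omega)+o(1)$. If one of the $Y_i$ is below $2m$, then $J=O(m^2)$. These two bounds replace (\ref{eq:apart}), and the function (\ref{eq:rot}) shows that (\ref{eq:cross}) vanishes with $\tau_s=0$. Hence $\langle\theta^2\rangle\to F_k^2$ and $\langle\theta\rangle\to F_k$, which proves (ii).

In conclusion, a mean wall shear leaves the mean profile of peripheral mixing intact but changes the fluctuations around it. The two-valued statistics of Refs.~\cite{lt,bdm} last for a time of order $(\ln\Pe)^3$ instead of $\Pe^{1/2}$. They then give way, through the law (\ref{eq:Theta}), to a deterministic layer. This does not conflict with the simulations of Ref.~\cite{bdm}, in which either the diffusivity or the mean shear was absent.

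The theorem gives no rate of convergence, and (\ref{eq:kummer}) is a property of the limit law. The boundedness and mixing of the velocity are assumed, not derived from the Navier--Stokes equations. Streamwise-uniform rolls, which can occur in a periodic three-dimensional box, are excluded by (\ref{eq:hyp}). Within these limits, a measurement of the mean concentration cannot tell whether the fluid in a microchannel or above the ground is mixed at the molecular level. Estimates of reaction yields or peak exposure based on the two-valued distribution would overstate the fluctuations in the layer once $t$ is comparable with $t_*$.

\end{document}
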